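\documentclass{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsthm,amssymb,mathtools,tikz-cd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\numberwithin{figure}{section}

\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\ulZ}{\underline{\mathbb{Z}}}
\newcommand{\uA}{\underline{A}}
\newcommand{\uM}{\underline{M}}
\newcommand{\uN}{\underline{N}}
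\newcommand{\ufa}{\underline{\mathfrak{a}}}
\newcommand{\ufb}{\underline{\mathfrak{b}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\MUR}{MU\mathbb{R}}
\newcommand{\BPR}{BP\mathbb{R}}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\colim}{colim}

\begin{document}

\title[Slices of Norms of Real Bordism]{Slices of Quaternionic and Other Norms of Real Bordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a closed formula for the zero slice of $N_{C_2}^G\MUR$ for every finite group $G$ containing $C_2$. For $G=Q_8$, we also identify the slices in dimensions below $8$, in odd dimensions, and in dimensions congruent to $6$ modulo $8$. The slice conjecture of Guillou, Keyes, and Mehrle turns out to be false, and we prove a replacement for it in dimensions congruent to $2$ modulo $4$.
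\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Chromatic homotopy theory approaches the $K(n)$-local sphere through the homotopy fixed points $E_n^{hG}$ of Lubin--Tate theory under finite subgroups $G$ of the Morava stabilizer group. At the prime $2$, when $G$ contains the central subgroup $C_2$, Hahn and Shi construct an equivariant map $N_{C_2}^G\MUR\to E_n$ from the norm of Real bordism \cite{HS}. Information about the slices of this norm therefore bears on $E_n^{hG}$.

If $G$ is a cyclic $2$-group, the Slice Theorem of Hill, Hopkins, and Ravenel describes all of these slices \cite[Theorem~6.1]{HHR}. But the stabilizer groups also contain the quaternion group $Q_8$ and the binary tetrahedral group \cite{Hewett}, for which much less is known. Guillou, Keyes, and Mehrle \cite{GKM} recently computed the zero slice for $Q_8$ and made a conjecture about the other slices. We extend their theorem to all finite groups and, for $Q_8$, to higher slices.

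By \cite[Corollary~3.2]{U2}, the zero slice of $N_{C_2}^G\MUR$ is the Eilenberg--Mac~Lane spectrum of the Mackey functor norm $N_{C_2}^G\ulZ$. Besides the cyclic $2$-groups and $Q_8$, this norm was computed for dihedral groups of twice odd order by Angelini-Knoll, Gerhardt, and Hill \cite[Section~8]{AGH}. One formula covers every case. Write $A(H)$ for the Burnside ring and $W_HL$ for the Weyl group of $L$ in $H$.

\begin{maintheorem}[Theorem~\ref{thm:norm} and Corollary~\ref{cor:quaternion}]\label{thmA}
Let $C_2$ be any subgroup of order two in a finite group $G$. The zero slice of $N_{C_2}^G\MUR$ is $H\uN$, where $\uN$ is the quotient of the Burnside Tambara functor whose value at $G/H$ is the image of the mark homomorphism
\[
A(H)\longrightarrow\prod_{(L)}\Z/m_H(L).
\]
The product runs over conjugacy classes of subgroups of $H$. The modulus $m_H(L)$ is the $2$-part of $2|W_HL|$ if $L$ contains a $G$-conjugate of $C_2$, and is $0$ otherwise. For the generalized quaternion group $G=Q_{2^n}$, this gives $\uN(G/G)\cong\Z\oplus\F_2^{2n-4}$.
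\end{maintheorem}

The case $G=Q_8$ is \cite[Theorem~A]{GKM}. As in that paper, we present the norm as a quotient by a Tambara ideal. The new step is to describe this ideal by congruences on marks.

To state the results on higher slices, let $\Pi_n$ be the $n$th underlying homotopy group of $N_{C_2}^G\MUR$, as a $G$-module. For a $G$-module $M$, let $\sC(M)$ be the Mackey functor of coinvariants $G/H\mapsto M_H$. Its transfers are the quotient maps, and its restrictions are sums over cosets. Let $\sT(M)$ be the quotient of $\sC(M)$ by its torsion. For $Q_8$, write $\rho$ for the regular representation, $\bbH$ for the quaternions, and $\sigma$ for any one of the three sign representations. Let $\cO\subset\bbH$ be the ring of Hurwitz quaternions.

\begin{maintheorem}\label{thmB}
Let $X=N_{C_2}^{Q_8}\MUR$. The odd slices of $X$ are contractible. For $n=8k+r$ with $r\in\{2,4,6\}$, we have
\[
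P_n^nX\simeq\Sigma^{V_n}H\uM_n,\qquad V_n=k\rho+\bbH+(r-4)\sigma,
\]
where $\uM_n$ is as follows.
\begin{enumerate}
\item If $r=2$, there is a surjection $\sC(\Pi_n)\to\uM_n$ whose kernel is finite and concentrated at $Q_8/Q_8$. The Mackey functor $\uM_2$ is shown in Figure~\ref{fig:M2}.
\item If $r=4$, there is a surjection $\uM_n\to\sT(\Pi_n)$ whose kernel is finite and concentrated at $Q_8/Q_8$. It is an isomorphism for $n=4$.
\item If $r=6$, then $\uM_n=\sT(\Pi_n)$, which is $\Pi_n$ at $Q_8/e$ and zero elsewhere.
\end{enumerate}
After localization at $2$,
\[
P_4^4X\simeq\Sigma^{\bbH}H\sT(\Sym^2\cO)\vee\big({Q_8}_+\wedge_{C_2}\Sigma^{2\rho_{C_2}}H\ulZ\big),\qquad
P_6^6X\simeq\bigvee_{10}{Q_8}_+\wedge_{C_2}\Sigma^{3\rho_{C_2}}H\ulZ.
\]
\end{maintheorem}

\begin{figure}[ht]
\[
\begin{tikzcd}[column sep=huge,row sep=large]
& \F_4/\F_2 \ar[dl,bend right=12,"0"'] \ar[d,bend right=15,"0"'] \ar[dr,bend right=12,"0"'] & \\
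\F_4 \ar[ur,bend right=12,orange] \ar[dr,bend right=12,"1+\qi"'] &
\F_4 \ar[u,bend right=15,orange] \ar[d,bend right=15,"1+\qj"'] &
\F_4 \ar[ul,bend right=12,orange] \ar[dl,bend right=12,"1+\qk"'] \\
& \cO/2 \ar[ul,bend right=12,orange] \ar[u,bend right=15,orange] \ar[ur,bend right=12,orange] \ar[d,bend right=15,"0"'] & \\
& \cO \ar[u,bend right=15,orange] &
\end{tikzcd}
\]
\caption{The Mackey functor $\uM_2$, with $\F_4=\cO/(1+\qi)$. The upward arrows are the transfers, and each is the quotient map.}
\label{fig:M2}
\end{figure}

Call a slice \emph{standard} if it is a wedge of spectra $G_+\wedge_L\Sigma^{s\rho_L}H\uM$ in which each $\uM(L/e)$ is infinite cyclic. Conjecture~C of \cite{GKM} predicts that every slice of $N_{C_2}^{Q_8}\MUR$ is standard, with $\uM=N_{C_2}^L\ulZ$. The conjecture fails, and so does its analogue for every group not covered by \cite{HHR}.

\begin{maintheorem}\label{thmC}
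The $n$-slice of $N_{C_2}^{Q_8}\MUR$ is not standard for $n=2$, nor for any $n\geq50$ congruent to $2$ modulo $4$. If $G$ is a finite group and all slices of $N_{C_2}^G\MUR$ are standard, then $G$ is a cyclic $2$-group.
\end{maintheorem}

In dimensions congruent to $2$ modulo $4$, a short list of further summands repairs the conjecture. For a subgroup $D$ of $\F_4=\sC(\cO)(Q_8/Q_8)$, write $\sC(\cO)/D$ for the quotient by $D$ at the top level.

\begin{maintheorem}\label{thmD}
Let $n\equiv2\pmod4$. After localization at $2$, the $n$-slice of $N_{C_2}^{Q_8}\MUR$ is a finite wedge of copies of ${Q_8}_+\wedge_{C_2}\Sigma^{(n/2)\rho_{C_2}}H\ulZ$ and of
\[
\begin{cases}
\Sigma^{V_n}H(\sC(\cO)/D)\ \text{ with }D\in\{0,\F_2,\F_4\} & \text{if } n\equiv2\pmod8,\\
\Sigma^{V_n}H\sT(\cO) & \text{if } n\equiv6\pmod8.
\end{cases}
\]
\end{maintheorem}

These results do not give the whole slice tower for $Q_8$. We do not compute the slices in dimensions $8k>0$, or the finite kernels in Theorem~\ref{thmB} for $n\geq10$.

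Our analysis uses the connectivity criterion of Hill and Yarnall \cite{HY}. The idea of recovering a slice from a single Mackey functor appears there for $C_p$, and in Wilson's work \cite{W} for all finite groups. In related work, Guillou and Slone compute the slices of suspensions of $H\ulZ$ over $Q_8$ \cite{GS}, and Ghosh and Kumar characterize $2$-slices over any finite group \cite{GK}.

\subsection*{Conventions}
\begin{itemize}
\item Slices are taken in the regular slice filtration \cite{U1}. The fiber of $Y\to P^{n-1}Y$ is $P_nY$. A spectrum is $d$-connective if its homotopy vanishes below degree $d$.
\item We abbreviate $Q_8=\{\pm1,\pm\qi,\pm\qj,\pm\qk\}$ to $Q$. It acts on $\bbH$ by left multiplication.
\item A lattice is a finitely generated module with no $\Z$-torsion. The sign module of $C_2$ is $\Z_-$.
\end{itemize}

\section{The Norm of \texorpdfstring{$\ulZ$}{Z} to a Finite Group}

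The argument works at any prime, so fix a subgroup $C_p\leq G$ of prime order $p$. Let $\uA$ be the Burnside Tambara functor, let $t=[C_p/e]\in A(C_p)$, and let $\ufa\subset\uA$ be the Tambara ideal generated by $p-t$.

Restriction of Tambara functors has a left adjoint $n_{C_p}^G$, which agrees with $N_{C_p}^G$ on underlying Mackey functors (\cite[Theorem~2.3.3]{Ho}, \cite[Theorem~6.15]{BH}). The $C_p$-Tambara functor $\ulZ$ is the quotient of the initial object by $p-t$. So there is at most one map $n_{C_p}^G\ulZ\to\underline{T}$, and there is one exactly when $p-t$ vanishes in $\underline{T}(G/C_p)$. Thus, as in \cite[Section~2]{GKM},
\[
\uN\coloneqq N_{C_p}^G\ulZ\cong\uA/\ufa.
\]

For $U\leq H$, the mark $\phi_U\colon A(H)\to\Z$ counts $U$-fixed points. With $U^h=h^{-1}Uh$, the marks of transfers and norms are
\begin{equation}\label{eq:marks}
\phi_U(\tr_L^Hy)=\sum_{hL\in(H/L)^U}\phi_{U^h}(y),\qquad
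\phi_U(\nm_L^Hy)=\prod_{UhL\in U\backslash H/L}\phi_{U^h\cap L}(y).
\end{equation}

\begin{definition}
A subgroup of $G$ is \emph{large} if it contains a $G$-conjugate of $C_p$, and \emph{small} otherwise. For $L\leq H$, let $m_H(L)$ be the $p$-part of $p|W_HL|$ if $L$ is large, and $0$ if $L$ is small. An element $\sum_{(L)}c_L[H/L]$ of $A(H)$ is \emph{reduced} if $0\leq c_L<p$ for all large $L$.
\end{definition}

\begin{lemma}\label{lem:congruence}
If $x\in\ufa(G/H)$ and $U\leq H$, then $\phi_U(x)\equiv0$ modulo $m_H(U)$.
\end{lemma}

\begin{proof}
Small subgroups are closed under conjugation and passage to subgroups. By \eqref{eq:marks}, the elements whose marks vanish at all small subgroups form a Tambara ideal. It contains $p-t$, which settles the case of small $U$.

For large $U$, let $\ufb$ be the Tambara ideal generated by $p\in A(e)$. It contains $\ufa$, because
\[
p-t=\nm_e^{C_p}(p)-p^{p-2}\tr_e^{C_p}(p).
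\]
By \cite[Proposition~3.4]{N}, the Tambara ideal generated by an element consists of transfers of multiples of norms of its restrictions. Hence $\ufb(G/H)$ is spanned by the elements $\tr_L^H(y\cdot\nm_e^Lp)$ with $y\in A(L)$. For $L'<L$, Frobenius reciprocity gives
\[
[L/L']\cdot\nm_e^Lp=\tr_{L'}^L\big((\nm_e^{L'}p)^{|L:L'|}\big).
\]
By induction on $|L|$, the elements $\beta_L=\tr_L^H\nm_e^Lp$ already span $\ufb(G/H)$.

If $(H/L)^U$ is empty, then $\phi_U(\beta_L)=0$. Otherwise $d=|L|/|U|$ is a positive integer, and $\phi_U(\beta_L)=p^d\,|(H/L)^U|$. The group $W_HU$ acts on $(H/L)^U$. The stabilizer of $hL$ is $(N_HU\cap hLh^{-1})/U$, whose order divides $d$. Therefore $|W_HU|$ divides $d\,|(H/L)^U|$. Since the $p$-part of $pd$ divides $p^d$, it follows that $m_H(U)$ divides $\phi_U(\beta_L)$.
\end{proof}

\begin{theorem}\label{thm:norm}
For each $H\leq G$, the marks induce an injective ring homomorphism
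\[
\uN(G/H)\longrightarrow\prod_{(L)}\Z/m_H(L).
\]
Every element of $\uN(G/H)$ has a unique reduced representative in $A(H)$.
\end{theorem}

\begin{proof}
The homomorphism exists by Lemma~\ref{lem:congruence}. For a large subgroup $L\leq H$, choose a conjugate $C\leq L$ of $C_p$. The element $\nm_C^L(p-[C/e])$ lies in $\ufa$, and its mark at $L$ is $p$ by \eqref{eq:marks}. This mark is the coefficient of $[L/L]$. Its transfer to $H$ is therefore $p[H/L]$ plus a combination of orbits with smaller stabilizers. Subtracting multiples of these transfers, in decreasing order of $|L|$, turns any element of $A(H)$ into a reduced one.

It remains to see that distinct reduced elements have distinct images in the product. Let $x=\sum c_L[H/L]$ be their difference, and choose $L$ of largest order with $c_L\neq0$. Then $\phi_L(x)=c_L|W_HL|$. If $L$ is small, this is nonzero in $\Z$. If $L$ is large, then $0<|c_L|<p$, so it is not divisible by $m_H(L)$.
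\end{proof}

\begin{remark}
If every subgroup is declared large and $\beta_L$ is used for the reduction, the same proof computes $N_e^G\F_p=\uA/\ufb$. The Klein four case of this norm is in \cite{GKM4}. Brun \cite{Brun} identifies its values with the Witt--Burnside rings of Dress and Siebeneicher \cite{DS}, and our reduced representatives are analogous to their Witt coordinates.
\end{remark}

From now on $p=2$. For $L\leq H$, let $u_L^H\in\uN(G/H)$ be the class of $[H/L]-|H:L|$.

\begin{corollary}\label{cor:quaternion}
Let $G$ be a generalized quaternion $2$-group and $H\leq G$. If $H$ is cyclic, then $\uN(G/H)=\Z$. If $H\cong Q_{2^n}$ and $C<H$ is cyclic of index two, then
\[
\uN(G/H)=\Z\oplus\F_2\{u_L^H\},\qquad u_L^Hu_{L'}^H=0,
\]
where $L$ runs over the $2n-4$ conjugacy classes of proper subgroups of $H$ not contained in $C$. Moreover, $u_L^H=0$ for $L<C$, and $u_C^H=u_{L_1}^H+u_{L_2}^H$ for the other two maximal subgroups $L_1,L_2$. For $H\leq H'$, the transfers and restrictions are given by
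\[
\tr_H^{H'}1=|H':H|+u_H^{H'},\qquad \tr_H^{H'}u_L^H=u_L^{H'}\ \ (L<H),\qquad \res_H^{H'}u_L^{H'}=\sum_{HgL}u^H_{H\cap gLg^{-1}}.
\]
\end{corollary}

\begin{proof}
Only the trivial subgroup is small. Write $\uN(G/H)=\Z\oplus J$, where $J$ is the kernel of $\phi_e$ and is spanned by the classes $u_L=u_L^H$. If $H$ has $c$ conjugacy classes of nontrivial subgroups, then $\Z\cdot[H/e]$ has index $2^c$ in $\uN(G/H)$ by Theorem~\ref{thm:norm}. Its image under $\phi_e$ has index $|H|$, so $|J|=2^c/|H|$. For cyclic $H$ this is $1$.

In $Q_{2^n}$ there are $n-1$ nontrivial subgroups of $C$, two further classes of each order $4,8,\dots,2^{n-1}$, and the whole group. Thus $c=3n-4$ and $|J|=2^{2n-4}$.

Let $U\neq e$. The mark $\phi_U(u_L)$ is even because $U$ is a $2$-group. We claim that it is also divisible by $|W_HU|$. If $U\not\leq C$, this holds because $|W_HU|\leq2$. If $U\leq C$, then $U$ is normal, and the mark is $0$ when $U\leq L$ and $-|H:L|$ otherwise. In the second case $L\cap C<U$, so $|L|\leq|U|$ and $|H:U|$ divides $|H:L|$. This proves the claim, and Theorem~\ref{thm:norm} gives $2u_L=0$ and $u_Lu_{L'}=0$.

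For $e\neq L\leq C$, let $L^2$ be its subgroup of index two. The only nonzero mark of $2[H/L]-[H/L^2]$ is $2|W_HL|$, at $L$. Hence $u_{L^2}=2u_L=0$. The only nonzero mark of $2-[H/C]-[H/L_1]-[H/L_2]+[H/C^2]$ is $2$, at $H$. Hence $u_C=u_{L_1}+u_{L_2}$. The $2n-4$ listed classes therefore span $J$, and they form a basis by counting. The structure maps are read off from those of $\uA$, using $2u_H^{H'}=0$.
\end{proof}

\begin{example}
Let $G$ be the binary tetrahedral group. Restriction to $C_3$ and the mark $\phi_G$ define a ring map $\uN(G/G)\to A(C_3)\times\F_2$, and this map is an isomorphism. Indeed, with $s=[C_3/e]$, it sends $1$, $[G/Q_8]$, $[G/C_6]$ to $(1,1)$, $(s,0)$, $(1+s,0)$, so it is onto. There are five classes of large subgroups, so the span of $[G/e]$ and $[G/C_3]$ has index $32$ in the source. These two elements map to $(8s,0)$ and $(2+2s,0)$, which are independent and also span a subgroup of index $32$.
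\end{example}

\section{The Underlying Homotopy Groups}

Let $z$ generate $C_2\leq G$. The underlying spectrum of $N_{C_2}^G\MUR$ is a smash power of $MU$ indexed by $G/C_2$. It is a wedge of even suspensions of $MU$, exactly one of which is unsuspended. Its homology is polynomial on classes $gb_j$ of degree $2j$, where $j\geq1$, the element $g$ runs over coset representatives, and $zb_j=(-1)^jb_j$. The Hurewicz map is injective. We refer to \cite[Chapter~4]{R} for standard facts about $MU$ and $BP$.

The second homology group is $\Lambda=\Z G/\Z G(1+z)$, the module induced from $\Z_-$. Let $I\subset\Z G$ be the augmentation ideal.

\begin{lemma}\label{lem:pi2}
The Hurewicz map identifies $\Pi_2$ with $I\Lambda$. There is an isomorphism $G^{\mathrm{ab}}\otimes\F_2\cong(\Pi_2)_G$ sending $g$ to the class of $g-1$.
\end{lemma}

\begin{proof}
The Hurewicz map of $MU$ is onto in degree $0$ and has cokernel $\Z/2$ in degree $2$. So $\Pi_2$ is a submodule of index two in $\Lambda$. Since $\Lambda/I\Lambda=\Z/2$, it equals $I\Lambda$. As $I\cap\Z G(1+z)=I(1+z)$, we have $I\Lambda\cong I/I(1+z)$. Its coinvariants are $I/(I^2+2I)\cong G^{\mathrm{ab}}\otimes\F_2$.
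\end{proof}

The underlying spectrum of the $n$-slice is $\Sigma^nH\Pi_n$. So if this slice is standard, then
\begin{equation}\label{eq:standard}
\text{$\Pi_n$ is a sum of modules induced from rank one lattices over subgroups $L$ with $|L|\mid n$.}
\end{equation}

\begin{proposition}\label{prop:cyclic}
If $G$ is a noncyclic $2$-group, the $2$-slice of $N_{C_2}^G\MUR$ is not standard. If an odd prime $\ell$ divides $|G|$, the $(2\ell-2)$-slice is not standard.
\end{proposition}

\begin{proof}
The rank of $\Pi_2$ is $|G|/2$, so \eqref{eq:standard} forces it to be a cyclic module. Then $G^{\mathrm{ab}}\otimes\F_2$ is cyclic by Lemma~\ref{lem:pi2}. A $2$-group with this property is cyclic, by the Burnside basis theorem.

Now let $C_\ell\leq G$ and $n=2\ell-2$, and localize at $\ell$. The underlying spectrum is a wedge of even suspensions of $BP$, exactly one of which is unsuspended. Hence $\Pi_n$ has index $\ell$ in the homology group $H_n$. A monomial in the $gb_j$ that is fixed up to sign by $C_\ell$ has degree divisible by $\ell$, so $H_n$ is a free $\Z_{(\ell)}[C_\ell]$-module. Under \eqref{eq:standard}, $\Pi_n$ would be free as well. Then $H_n/\Pi_n=\F_\ell$ would have vanishing Tate cohomology over $C_\ell$, which is false.
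\end{proof}

\subsection{Quaternionic Lattices}

For the rest of the paper $G=Q$. Then $\Lambda=\Z\{1,\qi,\qj,\qk\}$ is the ring of Lipschitz quaternions, and $\cO=\Lambda+\Z w$ with $w=(1+\qi+\qj+\qk)/2$. The ring $\cO$ is Euclidean. Its elements of even norm form a two-sided ideal $\fm$, which is generated on either side by $1\pm g$ for any $g\in Q$ of order four. We have $\fm^2=2\cO$ and $\cO/\fm=\F_4$, and $\fm$ has index two in $\Lambda$. Lemma~\ref{lem:pi2} now gives
\begin{equation}\label{eq:hurwitz}
\Pi_2=\fm=\cO(1+\qi)\cong\cO.
\end{equation}

The coinvariants are $\Lambda_Q=\F_2$ and $\cO_Q=\cO_{\langle g\rangle}=\F_4$. The operator $\nu=1+\qi+\qj+\qk=2w$ has rank one on $\Lambda/2$ and is zero on $\cO/2$. For $n\equiv2\pmod4$, the element $z$ acts on $\Pi_n$ by $-1$, so $\Pi_n$ is a $\Lambda$-lattice.

\emph{In the remainder of this section, everything is localized at $2$.} The next lemma is an instance of the classical theory of Gorenstein orders; we include the proof.

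\begin{lemma}\label{lem:lattices}
Every $\Lambda$-lattice $M$ is isomorphic to $\Lambda^a\oplus\cO^b$ for some $a,b$. Here $a$ is the rank of $\nu$ on $M/2$, and $\dim_{\F_2}M_Q=a+2b$.
\end{lemma}

\begin{proof}
We may assume that $M$ has no free summand. Since $\Lambda$ is local with maximal ideal $\fm$, every map $M\to\Lambda$ then lands in $\fm$. The $Q$-lattice $\Lambda$ is self-dual. Dualizing a surjection from $\Lambda^s$ to the dual of $M$ therefore embeds $M$ in $\Lambda^s$ with torsion-free cokernel. The image lies in the $\cO$-module $\fm^s$, so $\cO M\subseteq\mathbb{Q}M\cap\Lambda^s=M$. Thus $M$ is an $\cO$-lattice, and it is free because $\cO$ is a principal ideal domain. The numerical statements follow from the values for $\Lambda$ and $\cO$.
\end{proof}

Let $R_*=\pi_*BP^{\wedge4}$ be the underlying homotopy of $N_{C_2}^Q\BPR$. The Real form of the Quillen idempotent \cite{HK} gives an equivariant ring map $R_*\to\Pi_*$. Choose polynomial generators $r_j\in\pi_{2j}MU$ over $BP_*$, indexed by the $j\geq1$ for which $j+1$ is not a power of $2$. The monomials in the $r_j$ split $MU$ into suspensions of $BP$, so there is an isomorphism of $Q$-modules
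\begin{equation}\label{eq:splitting}
\Pi_*\cong R_*\otimes\Z[r_j,\qi r_j,\qj r_j,\qk r_j].
\end{equation}
The ring $R_*$ is polynomial, with four generators in each degree $2(2^s-1)$. In particular,
\begin{equation}\label{eq:low}
R_2=\fm,\qquad\Pi_4\cong\Sym^2\cO\oplus\Z[Q/C_2],\qquad\Pi_6\cong R_6\oplus(\fm\otimes\Z[Q/C_2])\cong R_6\oplus\Lambda^4.
\end{equation}

For a $Q/C_2$-module $M$, define
\[
\sF(M)=M\big/\big(\ker(1+\qi)+\ker(1+\qj)+\ker(1+\qk)\big).
\]
Each $\ker(1+g)$ contains $(1-g)M$ and maps to elements of order at most two in $M_Q$. So $\sF(M)$ is a quotient of $M_Q$ by a torsion subgroup.

\begin{lemma}\label{lem:pi4}
The group $\sF(\Pi_4)$ is torsion-free.
\end{lemma}

\begin{proof}
We have $\sF(\Z[Q/C_2])=\Z$, so by \eqref{eq:low} it is enough to treat $\Sym^2\cO$. Write $[x,y]$ for the class of the symmetric product of $x,y\in\cO$. For $g$ of order four, we have $[gx,gy]=[x,y]$ and $[x,gx]=0$. Thus for $g,h\in\{1,\qi,\qj,\qk\}$, the class $[g,h]$ is $[1,1]$ if $g=h$ and zero otherwise.

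Put $c=[1,w]$. From $\qi w=w-1-\qj$ we get $c=[\qi,\qi w]=[\qi,w]$. By cyclic symmetry, $c=[\qj,w]=[\qk,w]$. Also $[1,1]=[1,2w]=2c$ and $0=[w,\qi w]=[w,w]-2c$. So $c$ generates $\sF(\Sym^2\cO)$. It has infinite order, because the invariant inner product on $\bbH$ sends it to $1/2$.
\end{proof}

\begin{lemma}\label{lem:pi6}
There is an isomorphism $\Pi_6\cong\Lambda^{10}$.
\end{lemma}

\begin{proof}
The lattice $R_6$ has rank $24$. By \eqref{eq:low} and Lemma~\ref{lem:lattices}, it suffices to show that $\dim(R_6)_Q\leq6$. Let $S=\Sym^3\fm\subset R_6$, a lattice of rank $20$.

We first bound $S_Q$. The right $\F_2[w]$-vector space $\cO/2$ has basis $x=1$, $y=1+\qi$. The action is $gx=x+y\lambda_g$ and $gy=y$, where $\lambda\colon Q/C_2\to\F_4$ is a bijection. So $\cO\otimes\F_4$ has a basis $x,y,\bar x,\bar y$, with $g$ acting on the last two vectors through $\lambda_g^2$. In $\Sym^3(\cO\otimes\F_4)$, the operator $\nu$ sends $x^3$, $xy\bar x$, $x\bar x\bar y$, $\bar x^3$ to $y^3$, $y^2\bar y$, $y\bar y^2$, $\bar y^3$. Hence $S\cong\Lambda^a\oplus\cO^{5-a}$ with $a\geq4$, and $\dim S_Q\leq6$.

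Next, let $x_g,y_g\in H_*BP^{\wedge4}$ be the translates by $g\in Q$ of the logarithm coefficients in degrees $2$ and $6$ of the first smash factor. Each pair $g,h\in Q$ defines a ring map $BP\wedge BP\to BP^{\wedge4}$. By the formula for the right unit, it takes $t_2\in BP_*BP$ to
\[
t(g,h)=y_h-y_g-x_g(x_h-x_g)^2\in R_6.
\]
These elements span $R_6$ modulo $S$, since $t(-1,1)$ is congruent to $v_2$. Let $\tau(g)$ be the class of $t(1,g)$ in the $\F_2$-vector space $(R_6)_Q$. The class of $t(h,hg)$ is also $\tau(g)$. Modulo the image of $S_Q$, the function $\tau$ is a homomorphism. So the cokernel of $S_Q\to(R_6)_Q$ has dimension at most two.

Finally, for $g\in\{\qi,\qj,\qk\}$, consider
\[
\delta_g=t(1,g)+t(g,-1)-t(1,-1)=(x_1-x_g)(x_1+x_g)(3x_1+x_g)\in S.
\]
Its class in $(R_6)_Q$ is $\tau(-1)$, independent of $g$. Under the invariant map $S\to\Sym^3_{\F_2}(\fm_Q)$, the $\delta_g$ go to the cubes of the three nonzero elements of $\fm_Q\cong\F_2^2$, by Lemma~\ref{lem:pi2}. These cubes are linearly independent. So the kernel of $S_Q\to(R_6)_Q$ has dimension at least two, and $\dim(R_6)_Q\leq6-2+2$.
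\end{proof}

This freeness does not persist in higher degrees.

\begin{proposition}\label{prop:notfree}
If $k\geq0$ and $k\neq1,3$, then neither $\Pi_{8k+2}$ nor $\Pi_{8k+22}$ is free over $\Lambda$.
\end{proposition}

\begin{proof}
For odd $m$, the group $Q/C_2$ acts freely on the monomials of degree $2m$ in $H_*BP^{\wedge4}$, taken up to sign. Thus $H_{2m}BP^{\wedge4}$ is $\Lambda$-free. The rational determinant of an endomorphism of $\Lambda^s$ is the square of its reduced norm. So if $R_{2m}$ is free, its index $2^{e_m}$ in $H_{2m}BP^{\wedge4}$ has $e_m$ even.

Modulo decomposables, $v_s$ is twice a polynomial generator of $H_*BP$. The Hurewicz map of $BP$ is therefore triangular on monomials, and a monomial with $l$ factors has diagonal entry $2^l$. Put $d_s=2^s-1$. Splitting $BP^{\wedge4}$ into suspensions of $BP$ gives
\[
\sum_me_mT^m=\prod_{s\geq1}(1-T^{d_s})^{-4}\cdot\sum_{s\geq1}\frac{T^{d_s}}{1-T^{d_s}}.
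\]
The product is congruent to $1+T^4+T^8$ modulo $(2,T^{12})$. The coefficient of $T^m$ in the last sum is the number of $d_s$ dividing $m$, which is $1,2,2$ for $m=11,7,3$. Hence $e_{11}$ is odd, as is $e_1=1$. So $R_2$ and $R_{22}$ are not free.

For $k\neq1,3$ there is a monomial $r$ of degree $2k$ in $r_2$ and $r_5$. The product $r\cdot\qi r\cdot\qj r\cdot\qk r$ is $Q$-invariant, and it spans a direct summand of the polynomial factor in \eqref{eq:splitting}. Thus $R_n$ is a summand of $\Pi_{8k+n}$. Since $\Lambda$ is local, summands of free modules are free, and the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
For $n\equiv2\pmod4$, condition \eqref{eq:standard} says that $\Pi_n$ is $\Lambda$-free, because $z$ acts by $-1$. Proposition~\ref{prop:notfree} rules this out for $n=2$ and for $n\geq50$. The last assertion follows from Proposition~\ref{prop:cyclic}.
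\end{proof}

\section{The Higher Quaternionic Slices}

Let $X=N_{C_2}^Q\MUR$, and return to integral coefficients. We use the following facts about the slice filtration.
\begin{itemize}
\item A $G$-spectrum $W$ satisfies $W\geq n$ if and only if $\Phi^HW$ is $\lceil n/|H|\rceil$-connective for every $H\leq G$ \cite[Theorem~A]{HY}.
\item If $Y$ is an $n$-slice and $W\geq n+1$, then every map $W\to Y$ is null. Slices commute with restriction and with inverting integers \cite{HHR,U1}.
\item For a cyclic $2$-group $G$, the $n$-slice of $N_{C_2}^G\MUR$ is $2$-locally a wedge of spectra $G_+\wedge_L\Sigma^{s\rho_L}H\ulZ$ with $L\neq e$ and $s|L|=n$ \cite[Theorem~6.1]{HHR}. Only regular cells occur, so this also describes the regular slices.
\end{itemize}

We begin by passing from the family $\cP$ of proper subgroups to $Q$. Write $\colim_\cP\uM$ for the colimit of a Mackey functor over the orbits $Q/H$ with $H\in\cP$, taken along transfers and conjugations.

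\begin{lemma}\label{lem:glue}
Let $Y$ be an $n$-slice over $Q$ with $8\nmid n$. Let $V$ be a virtual representation with $\dim V^Q=k=\lfloor n/8\rfloor$. Suppose that the restriction of $\Sigma^{-V}Y$ to each proper subgroup has homotopy only in degree zero. Then $Y\simeq\Sigma^VH\uM$ for a Mackey functor $\uM$, and there is an exact sequence
\[
0\to\pi_{k+1}\Phi^QY\to\colim_\cP\uM\to\uM(Q/Q)\to0.
\]
\end{lemma}

\begin{proof}
Put $E=\Sigma^{-V}Y$ and consider the cofiber sequence
\[
(E\cP_+\wedge E)^Q\to E^Q\to\Phi^QE=\Sigma^{-k}\Phi^QY.
\]
The first term is the homotopy colimit of the spectra $E^H$ for $H\in\cP$. It is connective, with $\pi_0=\colim_\cP\underline\pi_0E$. The last term is $1$-connective because $Y\geq n$. Thus $E$ is connective.

Let $E'\to E$ be the $1$-connective cover. It has contractible source on restriction to proper subgroups. So the only possibly nonzero geometric fixed point spectrum of $\Sigma^VE'$ is $\Phi^Q\Sigma^VE'$, which is $(k+1)$-connective. Hence $\Sigma^VE'\geq8(k+1)>n$, and $\Sigma^VE'\to Y$ is null. It follows that $E'\simeq*$, so $E\simeq H\uM$ with $\uM=\underline\pi_0E$. The exact sequence comes from the displayed cofiber sequence.
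\end{proof}

The virtual representations $V_n$ of Theorem~\ref{thmB} are orientable. The underlying module of
\[
\uM_n\coloneqq\underline\pi_0\Sigma^{-V_n}P_n^nX
\]
is therefore $\Pi_n$, and the transfers from $Q/e$ define a map $\varepsilon\colon\sC(\Pi_n)\to\uM_n$.

\begin{lemma}\label{lem:restrict}
After restriction to a proper subgroup of $Q$, the following hold. The odd slices of $X$ vanish. For $n=8k+r$ with $r\in\{2,4,6\}$, the spectrum $\Sigma^{-V_n}P_n^nX$ has homotopy only in degree zero. The map $\varepsilon$ identifies $\uM_n$ with $\sC(\Pi_n)$ if $r=2$, and with $\sT(\Pi_n)$ if $r=4,6$.
\end{lemma}

\begin{proof}
We may check the claims after inverting $2$ and after localizing at $2$. By Corollary~\ref{cor:quaternion}, $[Q/e]$ acts as $8$ on the ring spectrum $X$, and hence on its slices. With $2$ inverted, each homotopy Mackey functor of $\Sigma^{-V}P_n^nX$, for any $V$, is therefore $\sC$ of its underlying module. This proves the claims away from $2$.

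Now localize at $2$ and restrict to a subgroup $C\cong C_4$. As observed in \cite[Section~1]{GKM}, the restriction of $X$ agrees with that of $N_{C_2}^{C_8}\MUR$. So the odd slices vanish, and the $n$-slice is a wedge of copies of $C_+\wedge_{C_2}\Sigma^{(n/2)\rho_{C_2}}H\ulZ$ and, if $r=4$, of $\Sigma^{(n/4)\rho_C}H\ulZ$. We treat the two kinds of summand in turn.

Let $\gamma$ be the sign representation of $C_2$. On restriction to $C_2$,
\[
(n/2)\rho_{C_2}-V_n=q-q\gamma,\qquad q=4-r/2.
\]
The group $\pi_j^{C_2}\Sigma^{q-q\gamma}H\ulZ$ is $\widetilde H^{q-j}(S^{q\gamma}/C_2)$, and $S^{q\gamma}/C_2$ is the unreduced suspension of $\mathbb{RP}^{q-1}$. For $q=3,2,1$, this group vanishes when $j\neq0$ and is respectively $\Z/2,\Z,0$ when $j=0$. The transfer is onto because the top cells are free. So for $r=2,4,6$ we obtain $H\sC(\Z_-)$, $H\sT(\Z)$, $H\sT(\Z_-)$. Both $\sC$ and $\sT$ commute with induction, which settles the induced summands.

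For $r=4$, let $\alpha$ and $\lambda$ be the sign and rotation representations of $C$. Then
\[
(n/4)\rho_C-V_n=(\alpha-1)+(2-\lambda).
\]
Each orbit space $S^\lambda/H$ is a $2$-sphere and the top cells are free, so $\Sigma^{2-\lambda}H\ulZ\simeq H\sC(\Z)$. Smash this with the cofiber sequence $S^{\alpha-1}\to(C/C_2)_+\to S^0$. The resulting map $\sC(\Z[C/C_2])\to\sC(\Z)$ is the augmentation at $C/e$ and $C/C_2$, and is an isomorphism at $C/C$. It is therefore onto, and its kernel is $\sT$ of the sign module of $C$, as required.
\end{proof}

\begin{proposition}\label{prop:structure}
The odd slices of $X$ are contractible. For $n=8k+r$ with $r\in\{2,4,6\}$, we have $P_n^nX\simeq\Sigma^{V_n}H\uM_n$, the map $\varepsilon$ is onto, and
\[
\uM_n(Q/Q)=\begin{cases}(\Pi_n)_Q/D_n&r=2,\\ \sF(\Pi_n)/D_n&r=4,\\ 0&r=6,\end{cases}
\]
for a finite subgroup $D_n\cong\pi_{k+1}\Phi^QP_n^nX$.
\end{proposition}

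\begin{proof}
By Lemma~\ref{lem:restrict}, we may apply Lemma~\ref{lem:glue}. For odd $n$, take $V$ trivial; the colimit is then zero, and so is the slice. For even $n$, take $V=V_n$. At each proper level, $\uM_n(Q/H)$ is the quotient of $\Pi_n$ by the kernel of $\tr_e^H$. So $\colim_\cP\uM_n$ is the quotient of $(\Pi_n)_Q$ by the images of these kernels.

For $r=2$ the images are zero. For $r=4$, the kernel is zero at $C_2$ and is $\ker(1+g)$ at $\langle g\rangle\cong C_4$. For $r=6$, the kernel at $C_2$ is all of $\Pi_n$. Finally, $D_n$ is killed by restriction to $Q/e$. This map is induced by the sum over $Q$, which is rationally injective on coinvariants. So $D_n$ is finite.
\end{proof}

\subsection{The Two-Slice}

To find $D_2\subseteq(\Pi_2)_Q=\F_4$, we compare $X$ with the sphere.

\begin{lemma}\label{lem:sphere}
The unit induces a surjection $\pi_1^Q\bbS\to\pi_1^QX$.
\end{lemma}

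\begin{proof}
Schubert cells filter $\MUR$, starting from $\bbS$. The $m$th quotient is a wedge of copies of $S^{m\rho_{C_2}}$, one for each partition of $m$. Products of these cells filter $X$, again starting from $\bbS$. By the distributive law for norms \cite[Appendix~A.3]{HHR}, the associated graded is a wedge of spectra $Q_+\wedge_LS^{d\rho_L}$. There is one summand for each orbit of functions $f$ from $Q/C_2$ to the set of partitions. Here $L$ is the stabilizer of $f$, and $d=\sum_{x\in Q/L}|f(x)|$.

For $d\geq2$, the summand has $\pi_1^Q=0$. For $d=1$, it has $\pi_1^Q=\pi_0^LS^{\rho_L-1}\cong\Z$, the quotient of $A(L)$ by proper transfers. A function with $d=1$ is supported on a single coset of $L$, where its value is the partition of $1$. So there is one such orbit for each of the five subgroups containing $C_2$.

It follows that $\pi_1^Q(X/\bbS)$ is generated by five elements. The boundary map sends this group onto the kernel of $A(Q)\to\pi_0^QX=\Z\oplus\F_2^2$, which is free abelian of rank five. The boundary map is therefore injective, and the claim follows.
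\end{proof}

\begin{proposition}\label{prop:D2}
The group $D_2$ has order two.
\end{proposition}

\begin{proof}
Localize at $2$ and put $Y=P_2^2X$. The restriction of $Y$ to a subgroup of order four is induced from $C_2$, and its restriction to $C_2$ is a wedge of copies of $\Sigma^{\rho_{C_2}}H\ulZ$. Hence $\pi_j^{C_2}Y=0$ for $j\neq1$. Restriction and the inclusion $S^1\to S^{\rho_{C_2}}$ give natural maps
\[
\Pi_2\xleftarrow{\ \cong\ }\pi_{\rho_{C_2}}^{C_2}Y\longrightarrow\pi_1^{C_2}Y.
\]
Since $C_2$ is central, these identify $\pi_1^{C_2}Y$ with $\cO/2$ as a $Q$-module.

We first show that $\res\colon\pi_1^QY\to\pi_1^{C_2}Y$ is injective. Let $\widetilde E$ be the cofiber of $E(Q/C_2)_+\to S^0$, where $E(Q/C_2)$ has a single orbit of $0$-cells. Then $\Sigma\widetilde E$ is built from $S^1$ by attaching cells of type $Q/C_2$. The first obstruction to extending $x\colon S^1\to Y$ over $\Sigma\widetilde E$ is $\res x$, and the others lie in $\pi_j^{C_2}Y=0$ for $j\geq2$. The geometric fixed points of $\Sigma\widetilde E$ are trivial at $e$ and $C_2$, and are $S^1$ at the other subgroups. So $\Sigma\widetilde E\geq4$, and every map from it to $Y$ is null. Thus $\res x=0$ implies $x=0$.

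Next we find the image of $\res$. Since $P^1X=P^0X$, we have $\underline\pi_1X=\underline\pi_1P_2X$. The spectrum $P_3X$ is $1$-connective, and its restriction to $C_2$ is $2$-connective. So $\underline\pi_1X\to\underline\pi_1Y$ is onto, and it is an isomorphism at $Q/C_2$. By Lemma~\ref{lem:sphere}, $\pi_1^QY$ is isomorphic to the image of
\[
\pi_1^Q\bbS\to\pi_1^{C_2}\bbS\to\pi_1^{C_2}\MUR\to\pi_1^{C_2}X.
\]
The last map includes a smash factor of $\MUR^{\wedge4}$ and is split by multiplication. By the Slice Theorem, $\pi_1^{C_2}\MUR=\pi_1^{C_2}\Sigma^{\rho_{C_2}}H\ulZ=\Z/2$. This group is generated by the nonequivariant Hopf map $\eta$, which remains nonzero in $\pi_1^{C_2}K\mathbb{R}=\pi_1KO$. As $\eta$ comes from $\pi_1^Q\bbS$, we conclude that $\pi_1^QY\cong\Z/2$.

Finally, $Y$ is $1$-connective, so $D_2=\pi_1\Phi^QY$ is the quotient of $\pi_1^QY$ by proper transfers. Every such transfer comes from $C_2$, since $Y$ is induced on each subgroup of order four. The composite $\res\circ\tr_{C_2}^Q$ is $\nu$, which is zero on $\cO/2$. By injectivity of $\res$, all proper transfers vanish.
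\end{proof}

\subsection{Identification of the Slices}

The proof of Lemma~\ref{lem:restrict} also gives equivalences
\begin{equation}\label{eq:induced}
Q_+\wedge_{C_2}\Sigma^{(n/2)\rho_{C_2}}H\ulZ\simeq
\begin{cases}\Sigma^{V_n}H\sC(\Lambda)&r=2,\\ \Sigma^{V_n}H\sT(\Z[Q/C_2])&r=4,\\ \Sigma^{V_n}H\sT(\Lambda)&r=6.\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The statements for general $n$ follow from Lemma~\ref{lem:restrict} and Proposition~\ref{prop:structure}. By \eqref{eq:hurwitz} and Proposition~\ref{prop:D2}, $\uM_2$ is the quotient of $\sC(\cO)$ by a subgroup of order two in $\F_4$. Right multiplication by $w$ is an automorphism of the $Q$-module $\cO$ that permutes the three such subgroups cyclically. We may therefore take $D_2=\F_2$, which gives Figure~\ref{fig:M2}.

The group $\sF(\Pi_4)$ has no odd torsion since $Q$ is a $2$-group, and no $2$-torsion by Lemma~\ref{lem:pi4}. Hence $D_4=0$ and $\uM_4=\sT(\Pi_4)$. The formulas for $P_4^4X$ and $P_6^6X$ now follow from \eqref{eq:low}, Lemma~\ref{lem:pi6}, and \eqref{eq:induced}.
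\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
Localize at $2$ and write $\Pi_n\cong\Lambda^a\oplus\cO^b$ as in Lemma~\ref{lem:lattices}. For $n\equiv6\pmod8$, the claim follows from Theorem~\ref{thmB} and \eqref{eq:induced}.

Let $n\equiv2\pmod8$. The kernel of $\varepsilon$ is $D_n$, concentrated at $Q/Q$. So $D_n$ is killed by the restriction $\nu\colon(\Pi_n)_Q\to\Pi_n/2$. This map is injective on $\Lambda_Q$ and zero on $\cO_Q$, so $D_n\subseteq\F_4^b$.

Let $\omega\in\F_4\setminus\F_2$. Let $D'=D_n\cap\omega D_n$ be the largest $\F_4$-subspace of $D_n$, and choose an $\F_2$-complement $D''$ to it in $D_n$. Suppose that $x+\omega y\in D'$ with $x,y\in D''$. Then $y$ and $\omega y$ both lie in $D_n$, so $y\in D'\cap D''=0$, and then $x=0$. Thus an $\F_4$-basis of $D'$ and an $\F_2$-basis of $D''$ are together independent over $\F_4$. Extend them to a basis of $\F_4^b$, and lift this to a basis of $\cO^b$, using that $\cO$ is now local.

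In the new basis, $D_n$ is a direct sum of coordinate subgroups, each equal to $0$, $\F_2$, or $\F_4$. Hence $\uM_n$ is the sum of $\sC(\Lambda)^a$ and $b$ Mackey functors of the form $\sC(\cO)/D$. Together with \eqref{eq:induced}, this gives the wedge decomposition.
\end{proof}

\end{document}
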